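\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\Cp}{\mathcal{C}}
\newcommand{\gp}[2]{(#1\,|\,#2)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Geodesic lines in Wasserstein spaces]{Geodesic lines joining boundary points of Wasserstein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a tree $X$, Bertrand and Kloeckner found an integral condition which decides whether two probability measures on $\partial X$ are the ends of a geodesic line in the Wasserstein space of $X$. They left open whether it is sufficient for other Hadamard spaces. We prove that it is sufficient for every complete separable CAT(0) space and every exponent $1<p<\infty$, and we characterize the pairs of ends in the same generality. The condition is also necessary for finite products of Gromov hyperbolic spaces and symmetric spaces. Among the universal covers of closed nonpositively curved manifolds, it is necessary for these products only.
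\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $(X,d)$ be a \emph{Hadamard space}, by which we mean a complete separable CAT(0) space. Local compactness is not assumed. We fix a base point $o\in X$ and an exponent $1<p<\infty$. The \emph{Wasserstein space} $\W_p(X)$ consists of the Borel probability measures on $X$ with finite $p$-th moment, with the distance
$$
W_p(\mu,\mu')=\Big(\min_{\Pi\in\Cp(\mu,\mu')}\int d(x,y)^p\,d\Pi\Big)^{1/p}.
$$
Here $\Cp(\mu,\mu')$ is the set of \emph{couplings}, that is, of measures on the product with marginals $\mu$ and $\mu'$. A \emph{line} in a metric space is an isometric embedding of $\R$.

The space $\W_p(X)$ is geodesic, but in general it is not CAT(0). The following is known about its geometry at infinity.
\begin{enumerate}
\item Kloeckner \cite{Kl} studied rays and lines in $\W_2(\R^n)$. Rays are abundant, whereas every line is obtained by translating a fixed measure.
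\item For locally compact $X$, Bertrand and Kloeckner \cite{BK1} identified the asymptote classes of rays in $\W_2(X)$ with probability measures on the cone over the visual boundary $\partial X$. They showed that the two ends of a line are carried by $\partial X$ itself.
\item Zhu, Li and Cui \cite{ZLC} studied rays, co-rays and Busemann functions in $\W_p$ for general $p$.
\end{enumerate}
In this paper we determine which pairs of boundary points are the ends of a line.

\subsection{The visibility problem}
If $(\mu_t)_{t\in\R}$ is a line in $\W_p(X)$, then $\mu_t$ converges weakly in $X\cup\partial X$, as $t\to\pm\infty$, to a probability measure $\nu_\pm$ on $\partial X$ (see \S\ref{subsec:lifts}). These measures are the ends of the line in the sense of \cite{BK1}. We say that $\nu_-$ and $\nu_+$ are \emph{joined in $\W_p(X)$}.

For $\xi,\eta\in\partial X$, let $D(\xi,\eta)$ be the distance from $o$ to the union of all lines of $X$ going from $\xi$ to $\eta$. We put $D(\xi,\eta)=\infty$ if there is no such line. Consider the condition
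\begin{equation}\label{eq:BK}
\sup_{\Pi\in\Cp(\nu_-,\nu_+)}\int D(\xi,\eta)^p\,d\Pi<\infty ,
\end{equation}
which does not depend on $o$.

Bertrand and Kloeckner \cite{BK2} proved that, if $X$ is a locally finite tree and $p=2$, then two mutually singular measures are joined if and only if \eqref{eq:BK} holds. Their proof uses the flow induced by $\nu_+-\nu_-$ on the edges of the tree. They end their paper with the remark that, for a general Hadamard space, the condition is necessary but might not be sufficient. To our knowledge, sufficiency has remained open even for the hyperbolic plane.

\subsection{Main results}
It turns out that the condition is always sufficient, and that it is necessity which can fail. In what follows, $\nu_-$ and $\nu_+$ are Borel probability measures on $\partial X$.

\begin{theorem}\label{thm:sufficient}
Let $X$ be any Hadamard space. If $\nu_-$ and $\nu_+$ satisfy \eqref{eq:BK}, then they are joined in $\W_p(X)$.
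\end{theorem}

We deduce this from an exact criterion. Let $b_\xi$ be the Busemann function of $\xi\in\partial X$, normalized by $b_\xi(o)=0$.

\begin{definition}
The \emph{Gromov product} of $\xi,\eta\in\partial X$ is
$$
\gp{\xi}{\eta}=-\tfrac12\inf_X\,(b_\xi+b_\eta)\in[0,\infty].
$$
A coupling of $\nu_-$ and $\nu_+$ is \emph{maximal} if it maximizes $\int\gp{\xi}{\eta}\,d\Pi$ over $\Cp(\nu_-,\nu_+)$.
\end{definition}

\begin{theorem}\label{thm:criterion}
Let $X$ be any Hadamard space. Then $\nu_-$ and $\nu_+$ are joined in $\W_p(X)$ if and only if they have a maximal coupling $\Pi$ with $\int D^p\,d\Pi<\infty$.
\end{theorem}

The proof describes all the lines with given ends; see Proposition \ref{prop:lines}.

For the classical spaces the criterion can be stated without couplings. Define the \emph{overlap}
$$
\omega(r)=\inf\big\{\nu_-(\partial X\setminus E_-)+\nu_+(\partial X\setminus E_+)\ :\ E_\pm \text{ Borel},\ D\le r\text{ on }E_-\times E_+\big\}.
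$$
Euclidean spaces are counted among the symmetric spaces below.

\begin{theorem}\label{thm:products}
Let $X$ be a finite product of Hadamard spaces, each of which is Gromov hyperbolic or a Riemannian symmetric space. The following are equivalent:
\begin{enumerate}
\item[(i)] $\nu_-$ and $\nu_+$ are joined in $\W_p(X)$;
\item[(ii)] condition \eqref{eq:BK} holds;
\item[(iii)] $\int_0^\infty r^{p-1}\omega(r)\,dr<\infty$.
\end{enumerate}
\end{theorem}

For manifolds with a compact quotient, this class of spaces cannot be enlarged.

\begin{theorem}\label{thm:manifolds}
Let $X$ be the universal cover of a closed Riemannian manifold of nonpositive sectional curvature. Condition \eqref{eq:BK} holds for all pairs joined in $\W_p(X)$ if and only if every de Rham factor of $X$ is Gromov hyperbolic or symmetric.
\end{theorem}

In particular, the necessity asserted in the closing remark of \cite{BK2} does not hold in general. The theorem on trees proved there is not affected.

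\subsection{Idea of the proofs}
On a tree, $D(\xi,\eta)$ and $\gp{\xi}{\eta}$ are equal. In general they have separate roles. The lines from $\xi$ to $\eta$ sweep out the set where $b_\xi+b_\eta$ is minimal. The \emph{value} of the minimum decides which points at infinity must be matched. Its \emph{position} decides whether the resulting measures have finite moments.

From a maximal coupling we construct a single $1$-Lipschitz function $u$ on $X$. For almost every matched pair $(\xi,\eta)$ it satisfies
$$
-b_\eta-2\psi(\eta)\ \le\ u\ \le\ b_\xi+2\varphi(\xi),
$$
with constants $\varphi(\xi)$ and $\psi(\eta)$ for which the two bounds touch along the lines from $\xi$ to $\eta$. Hence $u$ grows at unit speed along all these lines at once, and moving mass along them is optimal for all times.

The Gromov product is only lower semicontinuous, so the existence of a maximal coupling needs an argument. We show that it agrees with a bounded continuous function on each set $\{D\le R\}$, and we use \eqref{eq:BK} to control the remainder.

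Conversely, the existence of a line bounds the $p$-th moment of the Gromov product for every coupling. In the spaces of Theorem \ref{thm:products}, this gives a bound for $D$. In a space containing both a flat plane and a contracting line it need not, and we build a counterexample along two parabolic arcs in the plane.

\subsection{An application}
The supports of two joined measures need not be disjoint. For real hyperbolic space $\mathbb{H}^n$ we obtain a sharp condition of Beurling--Carleson type.

\begin{corollary}\label{cor:Hn}
Let $K\subset S^{n-1}=\partial\mathbb{H}^n$ be a nonempty compact set, and let $\nu$ be a probability measure on $S^{n-1}$. Every probability measure on $K$ is joined to $\nu$ in $\W_p(\mathbb{H}^n)$ if and only if
$$
\int\big|\log\dist(\eta,K)\big|^p\,d\nu(\eta)<\infty .
$$
\end{corollary}

For instance, the normalized Lebesgue measure is joined to every probability measure whose support has upper Minkowski dimension less than $n-1$.

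\subsection{Organization of the paper}
Standard facts are recalled in \S\ref{sec:pre}. The functions $\gp{\xi}{\eta}$ and $D(\xi,\eta)$ are studied in \S\ref{sec:product}. Theorems \ref{thm:criterion} and \ref{thm:sufficient} are proved in \S\ref{sec:lines}, Theorem \ref{thm:products} and Corollary \ref{cor:Hn} in \S\ref{sec:tame}, and Theorem \ref{thm:manifolds} in \S\ref{sec:flat}. The Appendix contains the proof of a lifting lemma.

\section{Preliminaries}\label{sec:pre}

Our references are \cite{BH} for CAT(0) spaces and \cite{Vi} for optimal transport. We write $B(x,R)$ for a closed ball.

\subsection{Busemann functions}
The spaces $\partial X$ and $X\cup\partial X$ carry the cone topology. They are inverse limits of spheres and of balls about $o$, so they are Polish. The following facts are in \cite[Chapter II.8]{BH}.
\begin{itemize}
\item From every $x\in X$ there is a unique ray to every $\xi\in\partial X$.
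\item The function $b_\xi$ is convex and $1$-Lipschitz. If $\rho$ is any ray to $\xi$, then
\begin{equation}\label{eq:busemann}
d(y,\rho(t))-t\ \searrow\ b_\xi(y)-b_\xi(\rho(0))\qquad (t\to\infty).
\end{equation}
In particular, $b_\xi$ decreases at unit speed along $\rho$.
\item The map $\xi\mapsto b_\xi$ is continuous for the topology of uniform convergence on bounded sets.
\end{itemize}
Let $\Li$ be the Polish space of lines in $X$, with the topology of locally uniform convergence. The evaluations $e_t(\gamma)=\gamma(t)$ and the endpoints $\gamma^\pm=\gamma(\pm\infty)$ are continuous functions of $\gamma\in\Li$.

\subsection{Lifts of lines}\label{subsec:lifts}
The set of couplings of two probability measures on Polish spaces is weakly compact. If a coupling realizes the distance $W_p$, then any points $(x_i,y_i)$, $i\in\mathbb{Z}/N$, of its support satisfy
\begin{equation}\label{eq:cyclic}
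\sum_i d(x_i,y_i)^p\le\sum_i d(x_i,y_{i+1})^p .
\end{equation}
See \cite{GM} or \cite[Theorem 5.10]{Vi}.

\begin{lemma}\label{lem:lift}
For every line $(\mu_t)$ in $\W_p(X)$ there is a probability measure $P$ on $\Li$ such that $\mu_t=(e_t)_*P$ for all $t\in\R$.
\end{lemma}

For $p=2$ and locally compact $X$ this is proved in \cite{BK1}; see also \cite{Lis,ZLC}. The Appendix adapts the standard argument to our setting.

We call $P$ a \emph{lift} of the line. The \emph{endpoint coupling} of a probability measure on $\Li$ is its image under $\gamma\mapsto(\gamma^-,\gamma^+)$. By dominated convergence, $(e_t)_*P$ tends weakly to the two marginals of the endpoint coupling as $t\to-\infty$ and $t\to+\infty$. Thus the ends of a line exist, and the endpoint coupling of any lift is a coupling of them.

\section{The sum of two Busemann functions}\label{sec:product}

In this section we relate the Gromov product to $D$, and we choose lines in a measurable way.

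The first lemma is classical for Hadamard manifolds (compare \cite{BGS}). Gluing two rays at a point where horospheres touch is also how Lou, Su and Tan \cite{LST} connect boundary points of Teichm\"uller space.

\begin{lemma}\label{lem:min}
A point $x$ lies on a line from $\xi$ to $\eta$ if and only if it minimizes $b_\xi+b_\eta$. Consequently $\gp{\xi}{\eta}\le D(\xi,\eta)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a line from $\xi$ to $\eta$ with $\gamma(0)=x$. For each $y$ we have $d(y,\gamma(-t))+d(y,\gamma(t))\ge2t$. By \eqref{eq:busemann}, this gives $(b_\xi+b_\eta)(y)\ge(b_\xi+b_\eta)(x)$.

Conversely, let $x$ be a minimizer, and let $\alpha$ and $\beta$ be the rays from $x$ to $\xi$ and $\eta$. Since $b_\eta(\beta(t))=b_\eta(x)-t$, minimality gives $b_\xi(\beta(t))\ge b_\xi(x)+t$. Also $b_\xi(\alpha(s))=b_\xi(x)-s$. Hence $d(\alpha(s),\beta(t))\ge s+t$, and the two rays form a line.

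The inequality follows because $b_\xi+b_\eta$ is $2$-Lipschitz and vanishes at $o$.
\end{proof}

For $R>0$ define the truncated product
$$
\gp{\xi}{\eta}_R=-\tfrac12\inf_{B(o,R)}(b_\xi+b_\eta)\in[0,R].
$$
It is continuous on $\partial X\times\partial X$, and it increases to $\gp{\xi}{\eta}$ as $R\to\infty$. In particular, the Gromov product is lower semicontinuous.

The proof of the next lemma uses the Moreau--Yosida approximation, as in Jost \cite{Jo}, in place of local compactness.

\begin{lemma}\label{lem:selection}
\begin{enumerate}
\item The function $D$ is lower semicontinuous.
\item There is a Borel map $\Lambda\colon\{D<\infty\}\to\Li$ such that $\gamma=\Lambda(\xi,\eta)$ goes from $\xi$ to $\eta$ and satisfies $d(o,\gamma(0))=D(\xi,\eta)$.
\item $D(\xi,\eta)\le R$ if and only if $\gp{\xi}{\eta}_R=\gp{\xi}{\eta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h=b_\xi+b_\eta$, and let $k\ge1$ be an integer. The continuous function $kh+d(o,\cdot)^2$ is bounded below, and it is strongly convex by the CAT(0) inequality. So it has a unique minimizer $x_k$. With $r_k=d(o,x_k)$, strong convexity gives
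\begin{equation}\label{eq:prox}
kh(y)+d(o,y)^2\ \ge\ kh(x_k)+r_k^2+d(y,x_k)^2\qquad(y\in X).
\end{equation}
Taking $y=o$ shows that $r_k\le2k$. Let $h'$ and $x_k'$ correspond to another pair of boundary points. Adding the two instances of \eqref{eq:prox}, we get
$$
d(x_k,x'_k)^2\le k\sup_{B(o,2k)}|h-h'|.
$$
Thus $x_k$ depends continuously on $(\xi,\eta)$.

Let $l>k$. Adding \eqref{eq:prox} for $(k,y=x_l)$ and for $(l,y=x_k)$ gives $h(x_l)\le h(x_k)$. Then \eqref{eq:prox} yields
$$
d(x_l,x_k)^2\le r_l^2-r_k^2 .
$$
So $(r_k)$ is nondecreasing, and if it is bounded then $x_k$ converges to a point $x$. This point minimizes $h$, because $h(x_k)\le h(y)+d(o,y)^2/k$ for all $y$. On the other hand, if $y$ minimizes $h$, then \eqref{eq:prox} gives $r_k\le d(o,y)$. By Lemma \ref{lem:min}, we conclude that
$$
D(\xi,\eta)=\sup_k r_k .
$$
This proves (1).

On $\{D<\infty\}$ the limit $x$ is a Borel function of $(\xi,\eta)$. Let $\Lambda(\xi,\eta)$ be the line formed by the rays from $x$ to $\xi$ and to $\eta$, passing through $x$ at time $0$. These rays are limits of segments from $x$ to points of the rays from $o$, so $\Lambda$ is Borel. This proves (2).

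If $D(\xi,\eta)\le R$, then the minimizer $x$ lies in $B(o,R)$, and the two products agree. Conversely, suppose that they agree. For $y\in B(o,R)$, inequality \eqref{eq:prox} gives $r_k^2\le R^2+k(h(y)-\inf_Xh)$. The last term can be made arbitrarily small. Hence $r_k\le R$ for all $k$, which proves (3).
\end{proof}

\section{Lines and maximal couplings}\label{sec:lines}

We now prove Theorems \ref{thm:criterion} and \ref{thm:sufficient}.

\subsection{A common calibration}
We say that a $1$-Lipschitz function $u\colon X\to\R$ \emph{calibrates} a line $\gamma$ if $u(\gamma(t))=u(\gamma(0))+t$ for all $t\in\R$.

\begin{definition}
A set $\Gamma\subset\partial X\times\partial X$ is \emph{monotone} if the Gromov product is finite on $\Gamma$ and
\begin{equation}\label{eq:monotone}
\sum_i\gp{\xi_i}{\eta_{i+1}}\le\sum_i\gp{\xi_i}{\eta_i}
\end{equation}
for all $N$ and all $(\xi_i,\eta_i)\in\Gamma$, $i\in\mathbb{Z}/N$.
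\end{definition}

The following construction is modelled on Rockafellar's \cite{Ro}. It replaces the time function which is defined edge by edge in \cite{BK2}.

\begin{lemma}\label{lem:calibration}
If $\Gamma$ is monotone, then there is a $1$-Lipschitz function which calibrates every line $\gamma$ with $(\gamma^-,\gamma^+)\in\Gamma$.
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ is nonempty. Fix $(\xi_0,\eta_0)\in\Gamma$. To a chain $(\xi_0,\eta_0),\dots,(\xi_N,\eta_N)$ in $\Gamma$, with $N\ge0$, we associate the number
$$
S=2\sum_{i=1}^N\big[\gp{\xi_i}{\eta_i}-\gp{\xi_{i-1}}{\eta_i}\big].
$$
All its terms are finite, by \eqref{eq:monotone} for cycles of length two. Define
$$
u(x)=\inf\big(b_{\xi_N}(x)+S\big),
$$
where the infimum is over all chains. By the definition of the Gromov product and by \eqref{eq:monotone},
$$
b_{\xi_N}(x)+S\ \ge\ -b_{\eta_0}(x)-2\gp{\xi_N}{\eta_0}+S\ \ge\ -b_{\eta_0}(x)-2\gp{\xi_0}{\eta_0}.
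$$
So $u$ is finite, and it is $1$-Lipschitz as an infimum of such functions.

Let $\gamma$ be a line with ends $(\xi,\eta)\in\Gamma$, and let $s<t$. Append $(\xi,\eta)$ to an arbitrary chain. Using Lemma \ref{lem:min}, we obtain
\begin{align*}
u(\gamma(s))&\le b_\xi(\gamma(s))+2\gp{\xi}{\eta}-2\gp{\xi_N}{\eta}+S\\
&=-b_\eta(\gamma(s))-2\gp{\xi_N}{\eta}+S\\
&\le-b_\eta(\gamma(s))+b_\eta(\gamma(t))+b_{\xi_N}(\gamma(t))+S\\
&=-(t-s)+b_{\xi_N}(\gamma(t))+S .
\end{align*}
Taking the infimum gives $u(\gamma(t))-u(\gamma(s))\ge t-s$. Equality holds since $u$ is $1$-Lipschitz.
\end{proof}

Conversely, a calibration bounds the Gromov product of all pairs, matched or not.

\begin{lemma}\label{lem:potentials}
Let $u$ be $1$-Lipschitz with $u(o)=0$. Define lower semicontinuous functions $\varphi,\psi\colon\partial X\to[0,\infty]$ by
$$
\varphi(\xi)=\tfrac12\sup_X(u-b_\xi),\qquad\psi(\eta)=\tfrac12\sup_X(-u-b_\eta).
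$$
Then $\gp{\xi}{\eta}\le\varphi(\xi)+\psi(\eta)$ for all $\xi,\eta\in\partial X$. If $u$ calibrates $\gamma$, then equality holds at $(\gamma^-,\gamma^+)$, and both $\varphi(\gamma^-)$ and $\psi(\gamma^+)$ are at most $d(o,\gamma(0))$.
\end{lemma}

\begin{proof}
The inequality follows from $-b_\xi-b_\eta=(u-b_\xi)+(-u-b_\eta)$. If $u$ calibrates $\gamma$, then for all $y\in X$ and $t>0$,
$$
t-d(y,\gamma(t))\ \le\ u(y)-u(\gamma(0))\ \le\ d(y,\gamma(-t))-t .
$$
Let $t\to\infty$. By \eqref{eq:busemann}, the suprema defining $\varphi(\gamma^-)$ and $\psi(\gamma^+)$ are both attained at $\gamma(0)$. This gives the equality and the two bounds.
\end{proof}

\subsection{Description of all lines}

\begin{proposition}\label{prop:lines}
Let $P$ be a probability measure on $\Li$ with $\int d(o,\gamma(0))^p\,dP<\infty$. Let $\Pi$ be its endpoint coupling, with marginals $\nu_-$ and $\nu_+$. The following are equivalent:
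\begin{enumerate}
\item[(a)] $\mu_t=(e_t)_*P$ is a line in $\W_p(X)$;
\item[(b)] $\Pi$ is concentrated on a monotone Borel set;
\item[(c)] some $1$-Lipschitz function calibrates $P$-almost every line;
\item[(d)] $\Pi$ is maximal.
\end{enumerate}
If they hold, there are Borel functions $\varphi,\psi\colon\partial X\to[0,\infty]$ such that
\begin{equation}\label{eq:potentials}
\varphi\in L^p(\nu_-),\qquad\psi\in L^p(\nu_+),\qquad\gp{\xi}{\eta}\le\varphi(\xi)+\psi(\eta)\quad\text{for all }\xi,\eta .
\end{equation}
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b). Take $\gamma_i\in\supp P$, $i\in\mathbb{Z}/N$, with ends $(\xi_i,\eta_i)$. For $t\ge0$ put
$$
c_i(t)=d(\gamma_i(-t),\gamma_{i+1}(t))-2t .
$$
This function is nonincreasing. Let $c_i\in[-\infty,\infty)$ be its limit. The coupling $(e_{-t},e_t)_*P$ realizes $W_p(\mu_{-t},\mu_t)=2t$. So for each fixed $M>0$, inequality \eqref{eq:cyclic} gives
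$$
N(2t)^p\le\sum_i\big(2t+\max\{c_i(t),-M\}\big)^p .
$$
Expanding to first order as $t\to\infty$, we get $\sum_i\max\{c_i,-M\}\ge0$. Since $M$ is arbitrary, $\sum_ic_i\ge0$.

For every $y\in X$ we have $c_i(t)\le d(\gamma_i(-t),y)+d(y,\gamma_{i+1}(t))-2t$. Let $t\to\infty$ and then take the infimum over $y$. This gives
$$
c_i\le-2\gp{\xi_i}{\eta_{i+1}}-b_{\xi_i}(\gamma_i(0))-b_{\eta_{i+1}}(\gamma_{i+1}(0)).
$$
By Lemma \ref{lem:min}, $(b_{\xi_i}+b_{\eta_i})(\gamma_i(0))=-2\gp{\xi_i}{\eta_i}$. Summing over $i$ therefore gives \eqref{eq:monotone}. The image of a $\sigma$-compact subset of $\supp P$ of full measure is the required Borel set.

\medskip
(b)$\Rightarrow$(c) is Lemma \ref{lem:calibration}.

\medskip
(c)$\Rightarrow$(a). Let $u$ be the function, and let $s<t$. The coupling $(e_s,e_t)_*P$ shows that $W_p(\mu_s,\mu_t)\le t-s$. Since $u$ is $1$-Lipschitz, Jensen's inequality gives
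$$
W_p(\mu_s,\mu_t)\ge\int u\,d\mu_t-\int u\,d\mu_s=t-s .
$$

\medskip
(c)$\Rightarrow$(d). Normalize $u(o)=0$. By the moment assumption on $P$, the functions of Lemma \ref{lem:potentials} satisfy \eqref{eq:potentials}. For each $\Pi'\in\Cp(\nu_-,\nu_+)$, the same lemma gives
$$
\int\gp{\xi}{\eta}\,d\Pi'\le\int\varphi\,d\nu_-+\int\psi\,d\nu_+=\int\gp{\xi}{\eta}\,d\Pi .
$$

\medskip
(d)$\Rightarrow$(b). We adapt the rearrangement argument of \cite{GM}. Since $D(\gamma^-,\gamma^+)\le d(o,\gamma(0))$, both $D$ and the Gromov product are $\Pi$-integrable. By Lemma \ref{lem:selection}, the set $Z_R=\{D\le R\}$ is closed, and the restriction of the Gromov product to it is continuous. The increasing union
$$
\Gamma=\bigcup_{R\in\mathbb{N}}\supp(\Pi|_{Z_R})
$$
has full measure.

Suppose that points $(\xi_i,\eta_i)\in\supp(\Pi|_{Z_R})$, $i\in\mathbb{Z}/N$, violate \eqref{eq:monotone}. Then $N\ge2$. The left side of \eqref{eq:monotone} minus the right side is lower semicontinuous on $Z_R^N$. So it is positive on a product of neighborhoods $U_i\subset Z_R$ of these points, and $\Pi(U_i)>0$. Let $\Pi_i$ be the normalized restriction of $\Pi$ to $U_i$, with marginals $\Pi_i^-$ and $\Pi_i^+$. For small $\varepsilon>0$,
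$$
\Pi'=\Pi+\varepsilon\sum_i\big(\Pi_i^-\otimes\Pi_{i+1}^+-\Pi_i\big)
$$
belongs to $\Cp(\nu_-,\nu_+)$. Integrating the strict inequality against $\bigotimes_i\Pi_i$ shows that $\int\gp{\xi}{\eta}\,d\Pi'>\int\gp{\xi}{\eta}\,d\Pi$. This contradicts (d), so $\Gamma$ is monotone.
\end{proof}

\subsection{Existence of lines}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Suppose that a line joins $\nu_-$ and $\nu_+$, and let $\Pi$ be the endpoint coupling of a lift. It is maximal by Proposition \ref{prop:lines}. Moreover $\int D^p\,d\Pi<\infty$, because $D(\gamma^-,\gamma^+)\le d(o,\gamma(0))$.

Conversely, let $\Pi$ be a maximal coupling with $\int D^p\,d\Pi<\infty$. Put $P=\Lambda_*\Pi$, with $\Lambda$ as in Lemma \ref{lem:selection}. The endpoint coupling of $P$ is $\Pi$, and $\int d(o,\gamma(0))^p\,dP=\int D^p\,d\Pi$. By Proposition \ref{prop:lines}, $(e_t)_*P$ is a line. Its ends are $\nu_-$ and $\nu_+$.
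\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sufficient}]
Let $M$ be the supremum in \eqref{eq:BK}. By Lemma \ref{lem:min} and Lemma \ref{lem:selection}(3), every $\Pi\in\Cp(\nu_-,\nu_+)$ satisfies
$$
0\le\int\big[\gp{\xi}{\eta}-\gp{\xi}{\eta}_R\big]\,d\Pi\le\int_{\{D>R\}}D\,d\Pi\le\frac{M}{R^{p-1}} .
$$
The truncated product is bounded and continuous. Hence $\Pi\mapsto\int\gp{\xi}{\eta}\,d\Pi$ is a uniform limit of continuous functions on the compact set $\Cp(\nu_-,\nu_+)$, and a maximal coupling exists. By \eqref{eq:BK}, Theorem \ref{thm:criterion} applies to it.
\end{proof}

\begin{remark}
In Theorem \ref{thm:sufficient} one cannot replace $D$ by the Gromov product. Let $X$ be the Euclidean plane with a ray attached at each point of $\mathbb{Z}^2$, and let $o=0$. For $k\ge1$, let $\xi_k$ and $\eta_k$ be the ends of the rays attached at $(-k^2,k)$ and $(k^2,k)$. Put $c_k=\frac12(\sqrt{k^4+k^2}-k^2)\le\frac14$. Then $\gp{\xi_k}{\eta_l}\le c_k+c_l$, with equality exactly when $k=l$.

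Give $\xi_k$ and $\eta_k$ masses proportional to $k^{-2}$. The Gromov product is bounded by $\frac12$ for every coupling, and the diagonal coupling is the only maximal one. Since $D(\xi_k,\eta_k)=k$, Theorem \ref{thm:criterion} shows that the two measures are not joined.
\end{remark}

\section{Hyperbolic spaces, symmetric spaces and their products}\label{sec:tame}

To prove Theorem \ref{thm:products} we need a converse to the inequality $\gp{\xi}{\eta}\le D(\xi,\eta)$.

\begin{definition}
A Hadamard space $X$ is \emph{tame} if for each $\eta_0\in\partial X$ there is $C>0$ such that
$$
D(\xi,\eta)\le C\big(1+\gp{\xi}{\eta}\big)
$$
for all $\xi,\eta\in\partial X$ with $\gp{\xi}{\eta_0}<\infty$ and $\gp{\xi}{\eta}<\infty$.
\end{definition}

\begin{lemma}\label{lem:hyperbolic}
A Gromov hyperbolic Hadamard space is tame.
\end{lemma}

\begin{proof}
By hyperbolicity there is $\delta>0$ such that, for all $x,y\in X$,
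$$
\dist(o,[x,y])\le\tfrac12\big(d(o,x)+d(o,y)-d(x,y)\big)+\delta .
$$
Suppose that $g=\gp{\xi}{\eta}$ is finite, and let $\alpha,\beta$ be the rays from $o$ to $\xi,\eta$. The functions $h_t=d(\cdot,\alpha(t))+d(\cdot,\beta(t))-2t$ decrease to $h=b_\xi+b_\eta$. The minimum of $h_t$ is attained on $[\alpha(t),\beta(t)]$ and equals $-2g_t$, where $g_t=t-\frac12d(\alpha(t),\beta(t))$. Exchanging two infima shows that $g_t$ increases to $g$.

Choose $y_t\in[\alpha(t),\beta(t)]$ with $d(o,y_t)\le g+\delta$. Then $h(y_t)\le-2g_t$, so $\gp{\xi}{\eta}_{g+\delta}=g$. By Lemma \ref{lem:selection}(3), $D(\xi,\eta)\le g+\delta$.
\end{proof}

\begin{lemma}\label{lem:symmetric}
A simply connected symmetric space of nonpositive curvature is tame.
\end{lemma}

\begin{proof}
We use two standard facts \cite[Chapter 2]{Eb}. Any two points of $\partial X$ lie in the boundary of a common flat, and the stabilizer of a point of $\partial X$ acts transitively on $X$.

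On a flat whose boundary contains $\xi$ and $\eta$, the functions $b_\xi$ and $b_\eta$ are affine with unit gradients. Their sum is bounded below only if the gradients are opposite. So $\gp{\xi}{\eta}<\infty$ implies that there is a line from $\xi$ to $\eta$.

For $\gamma\in\Li$ put $h_\gamma=b_{\gamma^-}+b_{\gamma^+}+2\gp{\gamma^-}{\gamma^+}$. This function is convex and nonnegative, and it vanishes on $\gamma$. It does not depend on the base point, so it is equivariant under isometries. Put
$$
c(\gamma)=\min\big\{h_\gamma(y)\ :\ d(y,\gamma(0))=\dist(y,h_\gamma^{-1}(0))=1\big\},
$$
with $c(\gamma)=1$ if there is no such $y$. By compactness, $c(\gamma)>0$.

Given $\eta_0$, fix a line $\gamma_0$ with $\gamma_0^+=\eta_0$. Suppose that $\gp{\xi}{\eta_0}$ and $\gp{\xi}{\eta}$ are finite. Let $\gamma_1$ be a line from $\xi$ to $\eta_0$, and let $\gamma=\Lambda(\xi,\eta)$. A line is determined by its position at time $0$ and one of its ends. So an isometry fixing $\eta_0$ carries $\gamma_0$ to $\gamma_1$, and an isometry fixing $\xi$ carries $\gamma_1$ to $\gamma$. Hence $c(\gamma)=c(\gamma_0)$.

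The point $\gamma(0)$ is the point of $h_\gamma^{-1}(0)$ nearest to $o$. If $D(\xi,\eta)\ge1$, then $h_\gamma\ge c(\gamma_0)$ at the point of $[\gamma(0),o]$ at distance $1$ from $\gamma(0)$. By convexity,
$$
2\gp{\xi}{\eta}=h_\gamma(o)\ge c(\gamma_0)\,D(\xi,\eta).
$$
In all cases $D(\xi,\eta)\le1+2\gp{\xi}{\eta}/c(\gamma_0)$.
\end{proof}

\begin{lemma}\label{lem:products}
A finite product of tame Hadamard spaces is tame.
\end{lemma}

\begin{proof}
Let $X=X_1\times\dots\times X_m$. A point $\xi\in\partial X$ is given by a unit vector $(a_i)$ with $a_i\ge0$, together with points $\xi_i\in\partial X_i$ for the indices with $a_i>0$. Its Busemann function is $b_\xi=\sum a_ib_{\xi_i}$.

Let $\eta$ have coefficients $(a_i')$, and suppose that $\gp{\xi}{\eta}<\infty$. Then each $a_ib_{\xi_i}+a_i'b_{\eta_i}$ is bounded below on $X_i$. If $a_i\ne a_i'$, this fails along a ray to the point with the larger coefficient. So $a_i=a_i'$ for all $i$. By Lemma \ref{lem:min},
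$$
\gp{\xi}{\eta}=\sum_{a_i>0}a_i\gp{\xi_i}{\eta_i},\qquad D(\xi,\eta)^2=\sum_{a_i>0}D(\xi_i,\eta_i)^2 .
$$
If also $\gp{\xi}{\eta_0}<\infty$, then the $a_i$ are the coefficients of $\eta_0$, and each $\xi_i$ has finite Gromov product with the corresponding component of $\eta_0$. The inequalities for the factors now give the one for $X$, with a constant depending only on $\eta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:products}]
Every coupling satisfies $\Pi(D>r)\le\omega(r)$, so (iii) implies (ii). By Theorem \ref{thm:sufficient}, (ii) implies (i).

Assume (i). Lemma \ref{lem:lift} and Proposition \ref{prop:lines} give functions $\varphi,\psi$ as in \eqref{eq:potentials}. Choose $\eta_0$ with $\psi(\eta_0)<\infty$. Then $\gp{\xi}{\eta_0}<\infty$ whenever $\varphi(\xi)<\infty$. The space $X$ is tame by the three lemmas above. Hence there is $C$ such that $D\le C(1+2r)$ on $\{\varphi\le r\}\times\{\psi\le r\}$ for all $r\ge0$. It follows that
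$$
\omega\big(C(1+2r)\big)\le\nu_-(\varphi>r)+\nu_+(\psi>r).
$$
Since $\varphi\in L^p(\nu_-)$ and $\psi\in L^p(\nu_+)$, this gives (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Hn}]
In the ball model centered at $o$ we have $\cosh D(\xi,\eta)=2/|\xi-\eta|$. So $D(\xi,\eta)=-\log|\xi-\eta|+O(1)$. For $\xi\in K$ we have $|\xi-\eta|\ge\dist(\eta,K)$. Thus the integral condition implies \eqref{eq:BK} for every measure on $K$.

Conversely, let $q\colon S^{n-1}\to K$ be a Borel nearest point map. If $q_*\nu$ is joined to $\nu$, then \eqref{eq:BK} holds by Theorem \ref{thm:products}. Applying it to the coupling $(q,\mathrm{id})_*\nu$ gives the integral condition.
\end{proof}

\section{Flat planes and contracting lines}\label{sec:flat}

In this section we construct joined measures which violate \eqref{eq:BK}, and we prove Theorem \ref{thm:manifolds}.

Let $A$ be the image of a line, and let $\pi\colon X\to A$ be the nearest point projection, which is $1$-Lipschitz. We say that $A$ is \emph{contracting}, with constant $\kappa>0$, if the segment $[x,y]$ passes within $\kappa$ of both $\pi x$ and $\pi y$ whenever $d(\pi x,\pi y)\ge\kappa$. By convexity of the distance, $[x,y]$ then passes within $\kappa$ of every point of $[\pi x,\pi y]$. The property persists when $\kappa$ is increased. It is equivalent to strong contraction in the usual sense \cite[\S2]{ACT}.

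\begin{proposition}\label{prop:example}
Let $X$ be a locally compact Hadamard space with cocompact isometry group. Suppose that $X$ contains a contracting line and is not Gromov hyperbolic. Then there are measures $\nu_-,\nu_+$ which are joined in $\W_p(X)$ for all $1<p<\infty$, and which have a coupling $\Pi$ with $\int D\,d\Pi=\infty$.
\end{proposition}

\subsection{Boundary points attached to a flat}
Let $X$ be as in the proposition. By the flat plane theorem \cite[Theorem III.H.1.5]{BH}, it contains an isometrically embedded Euclidean plane $F$. We identify $F$ with $\R^2$ and take $o=0$.

\begin{lemma}\label{lem:projection}
If $A$ is contracting with constant $\kappa$, then $\pi(F)$ has diameter at most $9\kappa$.
\end{lemma}

\begin{proof}
Suppose that $x,y\in F$ and $d(\pi x,\pi y)>9\kappa$. Let $m$ be the midpoint of $[\pi x,\pi y]$. There are points $x',y'\in[x,y]\subset F$ within $\kappa$ of $\pi x$ and $\pi y$, and then $m$ is within $\kappa$ of $[x',y']$.

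Translate $[x',y']$ in $F$ by $3\kappa$ in a perpendicular direction, and call the result $[x'',y'']$. The points $\pi x''$ and $\pi y''$ are within $4\kappa$ of $\pi x$ and $\pi y$. So they are more than $\kappa$ apart, and $m$ lies between them. Hence $m$ is also within $\kappa$ of $[x'',y'']$. This is impossible, since the two segments are $3\kappa$ apart.
\end{proof}

By cocompactness we can choose $\kappa$ so that every $a\in F$ is within $\kappa$ of a line $A_a$ which is contracting with constant $\kappa$. Let $\pi_a$ be the projection to $A_a$. Let $\zeta_a$ be one of the ends of $A_a$, and let $\rho_a$ be the ray from $\pi_a(a)$ to $\zeta_a$. By Lemma \ref{lem:projection},
\begin{equation}\label{eq:projF}
\pi_a(F)\subset B(a,10\kappa).
\end{equation}

\begin{lemma}\label{lem:coarse}
If $a,a'\in F$ and $|a-a'|>22\kappa$, then
\begin{align*}
\gp{\zeta_a}{\zeta_{a'}}&=\tfrac12\big(|a|+|a'|-|a-a'|\big)+O(\kappa),\\
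D(\zeta_a,\zeta_{a'})&=\dist(o,[a,a'])+O(\kappa),
\end{align*}
with absolute implied constants.
\end{lemma}

\begin{proof}
We first claim that $\pi_a(A_{a'})\subset B(a,12\kappa)$. Choose $w\in A_{a'}$ within $\kappa$ of $a'$. By \eqref{eq:projF}, $\pi_aw\in B(a,11\kappa)$. If the claim fails, then some $z\in A_{a'}$ has $d(\pi_az,\pi_aw)\ge\kappa$. The segment $[w,z]\subset A_{a'}$ then passes within $12\kappa$ of $a$, so $d(a,\pi_{a'}a)\le12\kappa$. Together with \eqref{eq:projF} for $a'$, this gives $|a-a'|\le22\kappa$, a contradiction.

By the claim and its symmetric version, for large $s$ the segment $[\rho_a(s),\rho_{a'}(s)]$ passes within $13\kappa$ of both $a$ and $a'$. Since $X$ is proper, a subsequence converges to a line $\gamma$ from $\zeta_a$ to $\zeta_{a'}$ with the same property.

For $x\in F$ and large $s$, the segment $[x,\rho_a(s)]$ passes within $11\kappa$ of $a$, by \eqref{eq:projF}. Applying this to $x$ and to $o$, we get
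$$
b_{\zeta_a}(x)=|x-a|-|a|+O(\kappa)\qquad(x\in F),
$$
and likewise for $a'$. The sum $b_{\zeta_a}+b_{\zeta_{a'}}$ is minimal on $\gamma$, so its minimum differs from its value at $a$ by $O(\kappa)$. This proves the first formula.

By convexity of the distance, $[a,a']$ lies within $13\kappa$ of $\gamma$, and $\gamma$ lies within $14\kappa$ of $A_a\cup[a,a']\cup A_{a'}$. By \eqref{eq:projF}, $\dist(o,A_a)\ge|a|-10\kappa$, and likewise for $a'$. Therefore
$$
\dist(o,\gamma(\R))=\dist(o,[a,a'])+O(\kappa).
$$
Finally, any other line from $\zeta_a$ to $\zeta_{a'}$ stays at constant distance from $\gamma$. By the contracting property, both lines pass within $\kappa$ of $\rho_a(s)$ for large $s$. So this distance is at most $2\kappa$, and the second formula follows.
\end{proof}

\subsection{Construction of the measures}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Let $K>22\kappa$ be an integer, to be chosen. Put
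$$
a_0=(K,0),\quad a_0'=(-K,0),\qquad a_k=(-k^2,k),\quad a_k'=(k^2,k)\quad(k\ge K),
$$
and write $\xi_k=\zeta_{a_k}$ and $\eta_k=\zeta_{a_k'}$. All the distances $|a_k-a_l'|$ are at least $K$, so Lemma \ref{lem:coarse} applies. For $k,l\ge K$ we have
$$
k^2\le|a_k|\le k^2+\tfrac12,\qquad|a_k-a_l'|\ge k^2+l^2,\qquad|a_k-a_0'|\le k^2-K+1 ,
$$
and the configuration is symmetric in the vertical axis. Hence there is $c>0$, independent of $K$, such that for all $k,l\ge K$,
$$
\gp{\xi_k}{\eta_l}\le c,\qquad\gp{\xi_0}{\eta_0}\le c,\qquad\gp{\xi_k}{\eta_0}\ge K-c,\qquad\gp{\xi_0}{\eta_l}\ge K-c .
$$

Fix $K\ge3c$. Put $\varphi_0=\psi_0=K/2$, and for $k\ge K$ put
$$
\varphi_k=\gp{\xi_k}{\eta_0}-K/2,\qquad\psi_k=\gp{\xi_0}{\eta_k}-K/2 .
$$
Then $\gp{\xi_k}{\eta_l}\le\varphi_k+\psi_l$ for all indices, with equality when exactly one of $k,l$ is zero. Summing these inequalities over a cycle shows that
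$$
\Gamma=\{(\xi_k,\eta_0),\ (\xi_0,\eta_k)\ :\ k\ge K\}
$$
is monotone. By Lemma \ref{lem:coarse}, $D\le K+O(\kappa)$ on $\Gamma$.

Let $w_k$, for $k\ge K$, be proportional to $k^{-2}$ with sum $\frac12$. Define
$$
\nu_-=\tfrac12\delta_{\xi_0}+\sum_kw_k\delta_{\xi_k},\qquad\nu_+=\tfrac12\delta_{\eta_0}+\sum_kw_k\delta_{\eta_k}.
$$
The coupling $\Pi_0=\sum_kw_k(\delta_{(\xi_k,\eta_0)}+\delta_{(\xi_0,\eta_k)})$ is concentrated on $\Gamma$. By Proposition \ref{prop:lines}, the measure $\Lambda_*\Pi_0$ defines a line joining $\nu_-$ and $\nu_+$ in every $\W_p(X)$.

On the other hand, $D(\xi_k,\eta_k)=k+O(\kappa)$ by Lemma \ref{lem:coarse}. So the coupling $\Pi=\frac12\delta_{(\xi_0,\eta_0)}+\sum_kw_k\delta_{(\xi_k,\eta_k)}$ has $\int D\,d\Pi=\infty$.
\end{proof}

Note that every $\xi_k$ is connected to every $\eta_l$ by a line of $X$. Thus these measures are antipodal in the sense of \cite{BK2}.

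\begin{proof}[Proof of Theorem \ref{thm:manifolds}]
If every de Rham factor is Gromov hyperbolic or symmetric, we apply Theorem \ref{thm:products}.

Otherwise $X=X_1\times Y$, where $X_1$ is an irreducible factor which is neither, and $Y$ may be a point. A finite index subgroup of the deck group preserves the splitting. Hence the isometry group of $X_1$ is cocompact and satisfies the duality condition of Chen and Eberlein.

By the rank rigidity theorem, an irreducible Hadamard manifold whose isometry group satisfies this condition is symmetric or has rank one. In the second case it has an axial isometry whose axis bounds no flat half-plane. Both results are in \cite[Chapters III and IV]{Ba}. Such an axis is contracting, by Bestvina and Fujiwara \cite[Theorem 5.4]{BF}. So Proposition \ref{prop:example} applies to $X_1$.

Identify $X_1$ with the slice through $o$. Then $\W_p(X_1)$ embeds isometrically in $\W_p(X)$. A line of $X$ with ends in $\partial X_1$ has constant $Y$-coordinate, so the functions $D$ of $X$ and of $X_1$ agree on $\partial X_1\times\partial X_1$. The measures of Proposition \ref{prop:example} are therefore joined in $\W_p(X)$ and violate \eqref{eq:BK}.
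\end{proof}

\appendix

\section{Lifting a line}

\begin{proof}[Proof of Lemma \ref{lem:lift}]
Let $T=\{t_0<\dots<t_N\}$ be a finite set of rational numbers, with $N\ge1$. Gluing optimal couplings of consecutive measures gives random points $x_0,\dots,x_N$ with laws $\mu_{t_0},\dots,\mu_{t_N}$ such that $\|d(x_{i-1},x_i)\|_p=t_i-t_{i-1}$. Then
$$
t_N-t_0\le\|d(x_0,x_N)\|_p\le\Big\|\sum_id(x_{i-1},x_i)\Big\|_p\le\sum_i\|d(x_{i-1},x_i)\|_p=t_N-t_0 .
$$
All these inequalities are equalities. By the equality case of Minkowski's inequality, almost surely there is $v\ge0$ with $d(x_i,x_j)=v|t_i-t_j|$ for all $i,j$. This condition defines a closed subset $C_T$ of $X^{\mathbb{Q}}$.

The probability measures on $X^{\mathbb{Q}}$ with marginals $(\mu_t)_{t\in\mathbb{Q}}$ form a tight closed set, which is therefore compact. Those concentrated on $C_T$ form a nonempty closed subset, which decreases as $T$ grows. So some measure is concentrated on all the sets $C_T$. Since $X$ is complete, we may regard it as a measure $P$ on the space of geodesics $\gamma\colon\R\to X$ of constant speed $v(\gamma)\ge0$.

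We may impose in this argument the further closed conditions $\int d(x_s,x_t)^p\le|t-s|^p$ for $s,t\in T$, which the glued measures satisfy. Then $\int v^p\,dP\le1$. It follows by continuity that $(e_t)_*P=\mu_t$ for all real $t$. Since $W_p(\mu_s,\mu_t)=|t-s|$, we have $\int v^p\,dP=1$, and every coupling $(e_s,e_t)_*P$ is optimal.

It remains to show that the speed is almost surely $1$. Let $\gamma_1,\gamma_2\in\supp P$ have speeds $v_1,v_2$. By \eqref{eq:cyclic} for the times $-t$ and $t$,
$$
(2tv_1)^p+(2tv_2)^p\le2\big(t(v_1+v_2)+d(\gamma_1(0),\gamma_2(0))\big)^p .
$$
Letting $t\to\infty$ gives $\frac12(v_1^p+v_2^p)\le\big(\frac12(v_1+v_2)\big)^p$. By strict convexity, $v_1=v_2$. So $v$ is constant on $\supp P$, and this constant is $1$.
\end{proof}

\end{document}
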